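# Similarity of closed polygonal curves under rigid motions in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article compares two planar polygonal curves in the Fréchet metric when their relative position and, for closed curves, their starting points are unknown. For every $\gamma>0$, a deterministic algorithm approximates the minimum Fréchet distance over all rigid motions within a constant factor. For curves with $N$ vertices in total it takes $O(N^{1+\gamma})$ time, up to a factor polylogarithmic in the numerical range of the input. The earlier constant-factor algorithms known to us take at least quadratic time.

## 1. Introduction

The Fréchet metric distinguishes contours that the Hausdorff metric confuses, but it is more expensive to compute. For closed curves with $m$ and $n$ vertices, Alt and Godau [2] compare the distance with a threshold in $O(mn\log(mn))$ time. Schlesinger, Vodolazskiy and Yakovenko [1] reduce this to $O(mn)$.

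Later progress has mostly concerned open curves. Let $N=m+n$. Exact algorithms still save only logarithmic factors [3]. Cheng, Huang and Zhang [4] found the first constant-factor approximation in strongly subquadratic time. Van der Horst and Ophelders [5] reached the factor $3+\eta$, for any fixed $\eta>0$, in about $N^{5/3}$ time. Huang, Wang and Zhang [6] obtained a constant factor in $O(N^{1+\gamma})$ time. Under the Orthogonal Vectors Hypothesis, no factor below $3$ is attainable in strongly subquadratic time [7].

All these algorithms take the position of the curves as given. A contour extracted from an image has an arbitrary position, so recognition requires the minimum of the distance over rigid motions. For open curves, the exact decision problem takes about $N^{11}$ time by Wenk's method [8] and about $N^{31/3}$ time by that of Buchin et al. [9]. If a constant factor may be lost, reference points remove the translation [10, 11], but the rotation remains. Mosig and Clausen [12] approximate the discrete variant in $O(m^2n^2)$ time. Trying linearly many angles takes quadratic time even when each is tested by the algorithm of [6].

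This paper shows that an unknown rotation and an unknown starting point together cost only a constant factor in accuracy and almost nothing in time. The algorithm handles the continuous Fréchet distance of arbitrary planar curves, closed or open, in time $N^{1+\gamma}$ times a polylogarithm of the numerical range. As in [6], the approximation factor is a large constant that depends on $\gamma$.

Several ingredients are known. Reachability is stored by pointers as in [1, 2]. Replacing pieces of one curve by pieces of the other comes from [4], the left-to-right search for these pieces from [5, 6], and the recursive reuse of their comparisons from [6]. For closed curves in a fixed position, a near-linear algorithm can probably also be extracted from the boundary maps of [6]. The new contribution is a way to treat all rotations at once.

Sections 2 and 3 define the problem and the representation of reachability. The end of Section 3 explains how the approach differs from the known ones. Sections 4–6 develop the algorithm, and Section 7 states the result.

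## 2. Problem definition

The plane is identified with $\mathbb C$. A *curve* $T$ with $|T|$ edges is a map $[0,|T|]\to\mathbb C$ that is affine between consecutive integers. Edges of length zero are allowed, and a single point counts as a curve with one such edge. We write $T[s,t]$ for a subcurve. A closed curve is extended periodically.

**Definition 1.** A *matching* of two curves is a simultaneous continuous non-decreasing traversal of both. Its *cost* is the largest distance between simultaneous points. The Fréchet distance $d(Y,Z)$ is the least cost of a matching.

**Definition 2.** For open curves put $\delta(P,Q)=d(P,Q)$. For closed curves put $\delta(P,Q)=\min_\tau d(P,Q[\tau,\tau+|Q|])$. In both cases
$$\delta^*(P,Q)=\min_g\delta(gP,Q),$$
where $g$ ranges over orientation-preserving rigid motions.

The input consists of curves $P,Q$ with $m,n$ edges and a number $\varepsilon>0$. The task is either to find $g$ with $\delta(gP,Q)\le\alpha\varepsilon$, for a constant $\alpha$, or to establish that $\delta^*(P,Q)>\varepsilon$. The machine is a real RAM with floor, square root, trigonometric functions and their inverses.

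Let $D$ be the sum of the two diameters and $\Lambda=\log_2(2+D/\varepsilon)$. We scale the plane so that $\varepsilon=1$. All curves that occur will lie within distance $O(D)$ of the origin.

Constants in $O(\cdot)$ are absolute, and those in $O_\theta(\cdot)$ may depend on a threshold $\theta\ge1$. The notation $\tilde O(\cdot)$ hides constants depending on $\theta$ and $\gamma$, and a power of $\Lambda+\log N$ depending on $\gamma$.

Angles are measured in full turns, and $\omega_\varphi$ is the rotation by $\varphi$ about the origin. For an integer $\lambda\ge0$, let $\Phi_\lambda$ be the set of multiples of $2^{-\lambda}$ modulo $1$, and let $[\varphi]_\lambda$ be $\varphi$ rounded down to $\Phi_\lambda$. Note that $[[\varphi]_\lambda]_\mu=[\varphi]_\mu$ for $\mu\le\lambda$.

Divide each edge, of length $l$ say, into $\max(1,\lceil l\rceil)$ equal parts. The parameters of the division points, vertices included, form the *net* of the curve. Rounding both ends of a subcurve down to the net changes it by at most $1$ in the distance $d$.

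## 3. The free space diagram

For curves $Y,T$ and a number $\Delta$, the *free space* is the set of parameter pairs whose points are at distance at most $\Delta$. The inequality $d(Y,T[s,t])\le\Delta$ means that a monotone path in the free space joins $(0,s)$ to $(|Y|,t)$.

**Definition 3.** A *staircase* is a set $R$ of pairs $(s,t)$ with $s\le t$ that is closed under coordinatewise minimum and maximum.

The set $\{(s,t):d(Y,T[s,t])\le\Delta\}$ is a staircase. Indeed, the paths of two nested pairs meet, and their final parts can be exchanged. This is the crossing argument of [1, 2].

For a finite staircase, let $\operatorname{dom}R$ and $\operatorname{ran}R$ be its two projections. Let $\mathrm{lo}(s)$ and $\mathrm{hi}(s)$ be the least and the greatest partner of $s$.

**Lemma 1.** *The functions $\mathrm{lo}$ and $\mathrm{hi}$ are non-decreasing, and*
$$R=\{(s,t)\in\operatorname{dom}R\times\operatorname{ran}R:\ \mathrm{lo}(s)\le t\le \mathrm{hi}(s)\}.$$

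*Proof.* Monotonicity follows by taking the minimum and maximum of extreme pairs. Let $\mathrm{lo}(s)\le t\le\mathrm{hi}(s)$ and $(s',t)\in R$. If $s'\le s$, then $(s,t)$ is the maximum of $(s',t)$ and $(s,\mathrm{lo}(s))$. Otherwise it is the minimum of $(s',t)$ and $(s,\mathrm{hi}(s))$. ∎

A finite staircase is stored as its two sorted projections with the pointers $\mathrm{lo}$ and $\mathrm{hi}$. Its *size* is $|\operatorname{dom}R|+|\operatorname{ran}R|$.

**Lemma 2.** *The following sets are staircases and can be computed in the stated time.*

1. *The set $\{(s,t)\in S\times S': s\le t,\ (\pi(s),\pi(t))\in R\}$, in time $\tilde O(|S|+|S'|)$. Here $\pi$ is a non-decreasing map that can be evaluated in $\tilde O(1)$ time. Restriction to $S\times S'$ is a special case.*
2. *The relational product $RR'$, in time near-linear in the two sizes.*
3. *The smallest staircase containing given staircases $R_i$, in time near-linear in their total size.*

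*Proof.* Closure under minimum and maximum is immediate in all three cases.

In (1), the partners of $s$ form a contiguous block of $\{t\in S':\pi(t)\in\operatorname{ran}R\}$. Binary search finds each block, and a sweep finds their union.

In (2), first restrict the middle coordinate of both factors to $\operatorname{ran}R\cap\operatorname{dom}R'$. The pointers of the product are then the compositions of the pointers.

In (3), take the unions of the projections and put
$$\mathrm{lo}(s)=\min_{i,\ s'\ge s}\mathrm{lo}_i(s'),\qquad \mathrm{hi}(s)=\max_{i,\ s'\le s}\mathrm{hi}_i(s').$$
These monotone pointers define a staircase containing every $R_i$. Any staircase containing every $R_i$ contains $(s,\mathrm{lo}(s))$ and $(s,\mathrm{hi}(s))$, and so contains all these pairs by the argument of Lemma 1. ∎

**Definition 4.** A *table of level $\lambda$* assigns a finite staircase $R^\psi$ to each $\psi\in\Phi_\lambda$. Its size is the sum of their sizes, and empty staircases are not stored. A *family* $F$ is a finite set of angles $\beta$ with finite sets $S_\beta,S'_\beta$ of parameters. Its size is $|F|=\sum_\beta(|S_\beta|+|S'_\beta|)$.

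**Lemma 3.** *Let $K$ be a staircase whose restriction to any $S\times S'$ can be computed in $\tilde O(|S|+|S'|)$ time. Let $R_1,\dots,R_r$ be tables of levels $\lambda_1,\dots,\lambda_r$, each of size at most $M$, and put*
$$\Pi(\beta)=K\,R_1^{[\beta]_{\lambda_1}}\,K\cdots K\,R_r^{[\beta]_{\lambda_r}}\,K .$$
*For a family $F$, all the staircases $\Pi(\beta)\cap(S_\beta\times S'_\beta)$ can be computed in total time $\tilde O((r+1)(M+|F|))$.*

*Proof.* For $r=0$, restrict $K$. Otherwise choose a table $R_i$ of the highest level $\lambda$. Then $\Pi(\beta)=\Pi([\beta]_\lambda)$. For $\psi\in\Phi_\lambda$, let $U_\psi$ and $U'_\psi$ be the unions of the sets $S_\beta$ and $S'_\beta$ with $[\beta]_\lambda=\psi$.

Recursively evaluate the product to the left of $R_i$ on the family $(U_\psi,\operatorname{dom}R_i^\psi)$, and the product to its right on the family $(\operatorname{ran}R_i^\psi,U'_\psi)$. For each $\psi$ multiply the three staircases. Then restrict the result to each $S_\beta\times S'_\beta$.

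There are $2r+1$ calls. In every call, each of the two sides of the family has total size at most $M+|F|$. By Lemma 2, a call therefore costs $\tilde O(M+|F|)$. ∎

The known approaches examine one free space diagram for each rotation. Here a curve is cut into pieces, and each piece is rotated by the angle rounded to a precision of its own. The precision must be fine enough that rounding hardly changes the curve. It must also be coarse enough that the table of the piece, over all angles together, has linear size. Lemma 3 then combines the pieces without ever expanding a coarse table to a fine precision.

Distance from the origin does not determine a suitable precision. A long edge tangent to a circle about the origin is close to very many rotated copies of one point. Section 4 finds a precision that meets both requirements.

## 4. Formal properties of curves under rotation

### 4.1. Straight pieces

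A curve is *$\theta$-straight* if it is within Fréchet distance $\theta$ of a segment. Its subcurves are then $\theta$-straight, and it is within $2\theta$ of its own chord.

Consider a path with two edges of lengths $l,l'$ and unit directions $e,e'$. Its *bend* is $\min(l,l')\,|e-e'|$, taken to be $0$ if $ll'=0$. Two facts will be used.

- A path with bend $x$ is $x$-straight. To see this, turn the shorter edge into the direction of the longer one.
- A $\theta$-straight path has bend at most $4\theta$. To see this, cut both edges to length $\min(l,l')$. The apex is then at distance half the bend from the chord.

The next lemma adapts the simplification of Agarwal, Har-Peled, Mustafa and Wang [13].

**Lemma 4.** *Given $T$ and $\theta\ge1$, one can compute in $\tilde O(|T|)$ time a curve $\hat T$ with the same endpoints, a continuous non-decreasing piecewise linear map $\rho$, and parameters $0=a_0<\dots<a_w=|T|$, where $w=|\hat T|\le|T|$, such that:*

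1. *$\rho(a_j)=j$, and $|T(t)-\hat T(\rho(t))|\le4\theta$ for all $t$;*
2. *$T[a_{j-1},a_j]$ is not $\theta$-straight for $j<w$.*

We call $\hat T$ the *$\theta$-simplification* of $T$.

*Proof.* Given $a_{j-1}$, call a later net point $x$ *good* if $T[a_{j-1},x]$ is within $2\theta+2$ of its chord. This can be tested in linear time [2].

Test the vertices $1,2,4,\dots$ steps ahead, stopping at the end of $T$. If the end is reached and is good, it is $a_w$. Otherwise search by bisection between the last good and the first bad vertex, first among vertices and then among net points. This gives a good net point whose successor is bad; let it be $a_j$.

One net step changes the distance to the chord by at most $2$. Thus $T[a_{j-1},a_j]$ is farther than $2\theta$ from its chord, which proves (2). Such a piece has a vertex of $T$ in its interior, so $w\le|T|$. Finding $a_j$ costs $\tilde O(1)$ per vertex passed.

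The chords form $\hat T$. To obtain $\rho$, match the vertices of each piece greedily and monotonically to points of its chord at distance at most $2\theta+2$, and interpolate linearly. ∎

By (2), a $\theta$-straight subcurve of $T$ contains at most one of $a_0,\dots,a_{w-1}$. Also, a subcurve with $h$ edges is mapped by $\rho$ into at most $h+2$ edges.

**Lemma 5.** *Given $T$ and $E\ge1$, after $\tilde O(|T|)$ preprocessing one has a staircase $K$ that satisfies the hypothesis of Lemma 3 and has the following properties.*

1. *If $T[s,t]$ is $E$-straight, then $(s,t)\in K$. If $(s,t)\in K$, then $T[s,t]$ is $O(E)$-straight.*
2. *There is a partial function $\mathrm{next}(s,y)$, computable in $\tilde O(1)$ time, with the following property. Suppose $p$ is a net point, $T[s,p]$ is $E$-straight and $|T(p)-y|\le E$. Then $q=\mathrm{next}(s,y)$ is a net point, $q\le p$, $(s,q)\in K$, and $T[q,p]$ stays within $O(E)$ of $y$.*

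*There is a symmetric function $\mathrm{prev}$ for the reverse direction.*

*Proof.* Let $\hat T$ be the $E$-simplification. Put $(s,t)\in K$ if $s\le t$, the curve $\hat T[\rho(s),\rho(t)]$ has at most one interior vertex, and its bend there is at most $20E$. Property (1) follows from Lemma 4 and the two facts about bends.

Membership in $K$ passes to subintervals, so $K$ is a staircase. The partners of $s$ form an interval starting at $s$, which can be found by binary search.

Let $\mathrm{next}(s,y)$ be the first net point $q$ with $(s,q)\in K$ and $|\hat T(\rho(q))-y|\le5E$. Only two edges of $\hat T$ need to be inspected, and on each the condition describes an interval. In (2) the point $p$ satisfies both conditions, so $q$ exists and $q\le p$. Finally, $T[q,p]$ is $E$-straight and both its ends are within $9E$ of $y$. ∎

**Definition 5.** Let $Z$ be a polygonal curve with a fixed matching to $Y$. An edge of $Z$ is *crooked* if the part of $Y$ matched to it is not $\theta$-straight. For an open curve $Y$, we call $Z$ a *$\theta$-outline* if the matching has cost at most $4\theta$ and all edges except possibly the first and last are crooked.

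The $\theta$-simplification of $Y$ is an outline. Moreover, if $\hat T$ is the $\theta$-simplification of $T$, then $\hat T[\rho(s),\rho(t)]$ is an outline of $T[s,t]$.

For a closed curve $Y$ of diameter greater than $100\theta$, the outline is defined as follows. Simplify one period to $z_0\cdots z_w$, where $z_w=z_0$. If the bend at $z_{w-1}$ is at most $20\theta$, delete that vertex. The diameter assumption ensures at least two edges before and after this step. One of two cases holds.

- The vertex was deleted. Then all edges are crooked, and the matching has cost at most $44\theta$.
- It was kept. Then the cost is at most $4\theta$, only the last edge can fail to be crooked, and the bend at its start exceeds $20\theta$.

All vertices of a closed outline count as interior.

### 4.2. The precision of a vertex

**Definition 6.** Let $v$ be an interior vertex whose edges have lengths $l,l'$ and unit directions $e,e'$. Its *slack* is
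$$a(v)=\max\left\{1,\ \min\left\{\frac l3,\ \frac{l'}3,\ \sqrt{|v|},\ \frac1{|e-e'|},\ \frac{|v|}{|\langle e,v\rangle|}\right\}\right\}.$$
Terms with zero denominator are omitted, and $a(v)=1$ if $ll'=0$. The *level* $\lambda(v)$ is the least integer $\lambda\ge0$ with $2\pi|v|\,2^{-\lambda}\le a(v)$.

All levels are $O(\Lambda)$. The slack is large where the curve runs almost straight along a circle about the origin. A small rotation then merely slides the vertex along the curve.

**Lemma 6.** *Let $Z=z_0\cdots z_w$ be open or closed. For each interior vertex choose any $\psi_j$ with $|\psi_j|\le2^{-\lambda(z_j)}$, and put $y_j=\omega_{\psi_j}z_j$. At the ends of an open curve put $y_j=z_j$. Then there are parameters $u_0\le\dots\le u_w$ such that $u_j$ is within arc length $a(z_j)$ of $z_j$ and*
$$d\big(Z[u_{j-1},u_j],\,y_{j-1}y_j\big)=O(1)\qquad\text{for all }j.$$
*For open $Z$ the parameters $u_0,u_w$ are its ends. For closed $Z$ they differ by one period.*

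*Proof.* Let $v=z_j$ be interior and $a=a(v)$. If $a=1$, take $u_j=j$; then $|y_j-v|\le1$.

Otherwise put $x=2\pi\psi_j|v|$, so that $|x|\le a$. Since $a^2\le|v|$,
$$y_j=v+x\,\frac{iv}{|v|}+O(1).$$
The definition of $a$ gives $e=\pm iv/|v|+O(1/a)$ and $|e-e'|\le1/a$. Hence, with $x'=\pm x$,
$$y_j=v+x'e+O(1)=v+x'e'+O(1).$$
Let $u_j$ be at signed arc length $x'$ from $v$. Then $|Z(u_j)-y_j|=O(1)$. The parameters are in order because each moves by at most a third of an adjacent edge.

The curve $Z[u_{j-1},u_j]$ consists of part of the edge $z_{j-1}z_j$ and possibly an overhang at either end. An overhang at a vertex of slack $a$ has length at most $a$, and its direction is within $1/a$ of that of the edge. So the curve is $1$-straight. Its ends are within $O(1)$ of $y_{j-1}$ and $y_j$, which proves the claim. ∎

Now let $Z$ be a $\theta$-outline of $Y$. Suppose that $\omega_\varphi Y$ is matched to $T[s,t]$ at cost at most $\theta$, where $s,t$ are net points. If $Y$ is closed, suppose instead that $T$ is closed and the matching is periodic. Composing the matchings, we traverse $Y$, $Z$ and $T$ simultaneously.

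Choose $\psi_j,y_j,u_j$ as in Lemma 6, and choose successive moments at which $Z$ is at $u_0,\dots,u_w$. Let $p_j$ be the parameter of $T$ at the $j$-th moment, rounded down to the net. In the open case take $p_0=s$ and $p_w=t$. In the closed case take $p_w=p_0+|T|$. For a suitable absolute constant $c_1$, and $E=c_1\theta$,
$$d\big(T[p_{j-1},p_j],\ \omega_\varphi(y_{j-1}y_j)\big)\le E\qquad(1\le j\le w).\tag{1}$$

We next construct a short list that contains the pair (rounded angle, $p_j$). Let $I$ be a parameter interval of $T$ with integer ends, and let $|I|$ be the number of vertices in it. These vertices, and possibly some further net points of $I$, are called *landmarks*. Fix an absolute constant $c_0$ much larger than $c_1$.

**Definition 7.** For an interior vertex $v$ of $Z$, put $A=c_0\theta\,a(v)$. The set $J(v)$ of *states* consists of the pairs $(\psi,p)$, with $\psi\in\Phi_{\lambda(v)}$ and $p$ a net point of $I$, such that $|T(p)-\omega_\psi v|\le E$ and at least one of the following holds:

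- (a) $\sqrt{|v|}\le A$;
- (b) $p$ is inside an edge of unit direction $f$, and $|\langle f,T(p)\rangle|\ge|T(p)|/A$;
- (c) $p$ is within arc length $A$ of a landmark on the same edge.

**Lemma 7.** *If there are $M$ landmarks, then $|J(v)|=O_\theta(M)$, and $J(v)$ can be listed in $\tilde O(M)$ time.*

*Proof.* Write $a=a(v)$. We cover all relevant points $T(p)$ by $O(M)$ segments of length $O_\theta(a)$. These points lie in the annulus $\big||z|-|v|\big|\le E$.

- A line meets the annulus in at most two segments of length $O(\sqrt{E(|v|+E)})$. Under (a) this length is $O_\theta(a)$.
- Divide a line at its point nearest to the origin. On each half, the modulus changes at a monotonically growing rate. Under (b) this rate is at least $1/A$, so the relevant points form two segments of length at most $2EA$.
- Condition (c) gives at most two segments of length $A$ per landmark.

If $\lambda(v)=0$, there is only one angle. Otherwise the points $\omega_\psi v$ are spaced along their circle at arc distance greater than $a/2$. So $O_\theta(1)$ of them are within $E$ of any one of these segments. Each is within $E$ of $O(E)$ net points of the segment. All of these can be enumerated directly. ∎

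**Lemma 8.** *In the situation of (1), let $v=z_j$ be interior, $\lambda=\lambda(v)$ and $\psi_j=[\varphi]_\lambda-\varphi$. Then $([\varphi]_\lambda,p_j)\in J(v)$ in each of the following cases:*

- *$Z$ is open, $[s,t]\subseteq I$, and both edges at $v$ are crooked;*
- *$Z$ is open, $[s,t]\subseteq I$, and $s,t$ are landmarks;*
- *$Z$ is closed, $I$ is one period of $T$, and $p_j$ is read modulo the period.*

*Proof.* The distance condition follows from (1). Suppose that (a), (b) and (c) all fail. The part of $T$ within arc length $A$ of $p_j$ is then a segment $\sigma$ inside a single edge. Let $f$ be its direction.

We have $|T(p_j)-\omega_\varphi v|\le E+a(v)$. So at any moment when $T$ is at an end of $\sigma$, the current point of $Z$ is at distance at least $A-O(\theta)-a(v)>A/2$ from $v$. Let $Z'$ be the part of $Z$ within arc length $A/2$ of $v$; it contains $u_j$. It follows that $T$ stays in $\sigma$ during the whole time that $Z$ spends in $Z'$. In particular, the part of $Y$ matched to $Z'$ is $\theta$-straight.

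We claim that both edges at $v$ are longer than $A/4$. An edge of length at most $A/4$ lies in $Z'$, so it is not crooked. This is excluded in the first case. In the second case it is the first or last edge of $Z$. Then $s$ or $t$ lies in $\sigma$, so (c) holds, a contradiction.

In the third case it is the exceptional last edge of the closed outline. Then $Z'$ contains this edge together with an equally long part of the preceding edge, or all of that edge if it is shorter. Since $Z'$ is $5\theta$-straight, the bend between these edges is at most $20\theta$. This is again a contradiction, and the claim follows.

Thus each edge at $v$ has a piece of length $A/4$ that, after rotation, is within $O(\theta)$ of a subsegment of $\sigma$. Therefore
$$|\omega_\varphi e-f|=O(\theta/A),\qquad|\omega_\varphi e'-f|=O(\theta/A).$$
Since (a) fails, $|v|>A^2$. As $|T(p_j)-\omega_\varphi v|\le A$, the unit vectors along $T(p_j)$ and $\omega_\varphi v$ differ by at most $2/A$. Since (b) fails, we obtain $|\langle e,v\rangle|/|v|=O(\theta/A)$.

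All five quantities in Definition 6 are now $\Omega(A/\theta)=\Omega(c_0\,a(v))$. For large $c_0$ their minimum exceeds $a(v)$, which is impossible. ∎

## 5. Testing the similarity of closed polygonal curves

**Definition 8.** A *query* $(Y,T,I,\theta,F)$ consists of open curves $Y,T$, an interval $I$ of $T$ with integer ends, a threshold $\theta\ge1$, and a family $F$ of net points of $I$.

An *occurrence* is a triple $(\beta,s,t)$ with $(s,t)\in S_\beta\times S'_\beta$, $s\le t$ and $d(\omega_\beta Y,T[s,t])\le\theta$.

An *answer with error $\Delta$* consists of staircases $R_\beta\subseteq S_\beta\times S'_\beta$ such that:

- every occurrence $(\beta,s,t)$ has $(s,t)\in R_\beta$;
- every $(s,t)\in R_\beta$ has $d(\omega_\beta Y,T[s,t])\le\Delta$.

**Lemma 9.** *In $\tilde O(N)$ time one can form a query with $|Y|\le m$, $|T|\le2n$, $|F|=O(n)$, threshold $O(1)$ and $I$ the whole domain of $T$, with the following property. Given an answer with error $\Delta$, one can in $\tilde O(N)$ time either find $g$ with $\delta(gP,Q)=O(\Delta+1)$ or conclude that $\delta^*(P,Q)>1$.*

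*Proof.* Put $\theta=3$.

*Closed curves.* Following [10], translate each curve so that its Steiner point is the origin. This point is
$$\frac1\pi\int_0^{2\pi}H(x)\,(\cos x+i\sin x)\,dx,$$
where $H$ is the support function of the convex hull. It is the average of the hull vertices weighted by their exterior angles, so it takes $O(N\log N)$ time to compute. It commutes with rigid motions. By the formula, it moves by at most twice the Hausdorff distance. Hence $\delta^*\le1$ implies $\delta(\omega_\varphi P,Q)\le\theta$ for some $\varphi$.

If $P$ lies within distance $100\theta$ of the origin, no query is needed. Either $Q$ lies within distance $101\theta$ and every matching has cost $O(1)$, or $\delta^*>1$.

Otherwise $P$ has diameter greater than $100\theta$. Compute its closed outline $Z$, choose a vertex $v$ of the highest level $\lambda$, and number the vertices from $v$. Compute $J(v)$ on one period of $Q$. Let $Y$ be $Z$ opened at $v$, and let $T=Q[0,2n]$. Use the threshold $E$ and the family
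$$S_\psi=\{p:(\psi,p)\in J(v)\},\qquad S'_\psi=S_\psi+n .$$
Accept if some $R_\psi$ contains a pair $(p,p+n)$. In that case $\delta(\omega_\psi P,Q)\le\Delta+44\theta$.

Conversely, suppose $\delta(\omega_\varphi P,Q)\le\theta$. Since $\lambda$ is the highest level, we may take every $\psi_j$ equal to $[\varphi]_\lambda-\varphi$. By (1) and Lemma 8, the triple $([\varphi]_\lambda,p_0,p_0+n)$, with $p_0$ reduced modulo $n$, is an occurrence. So the test accepts.

*Open curves.* Translate both initial points to the origin. Again $\delta^*\le1$ implies $d(\omega_\varphi P,Q)\le\theta$ for some $\varphi$. Let $Y=z_0\cdots z_w$ be the $\theta$-simplification of $P$, and let $T=Q$. Give $z_w$ slack $1$ and the corresponding level. Choose a vertex $v$ of the highest level $\lambda$ among $z_1,\dots,z_w$.

If $v$ is interior, take the angles that appear in $J(v)$. If $v=z_w$, take the $O(1)$ angles $\psi\in\Phi_\lambda$ with $|\omega_\psi v-Q(n)|\le\theta+1$. For each such angle put $S_\psi=\{0\}$ and $S'_\psi=\{n\}$. Use the threshold $E+1$, and accept if some $R_\psi$ is nonempty.

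Acceptance gives $d(\omega_\psi P,Q)\le\Delta+4\theta$. Conversely, take all $\psi_j=[\varphi]_\lambda-\varphi$. This rotation fixes $z_0$ and moves $z_w$ by at most $1$. So (1) and Lemma 8 show that $([\varphi]_\lambda,0,n)$ is an occurrence. ∎

## 6. Answering a query

### 6.1. The general scheme

The algorithm alternates two reductions. The first cuts $Y$ into short pieces, and the second cuts $T$ into short windows. The times in this subsection exclude the simplifications of $T$, which are computed in advance.

Let $Z=z_0\cdots z_w$ be a $\theta$-outline of $Y$. A set of interior vertices, called *junctions*, is *admissible* if:

- it contains those of $z_1,z_2,z_{w-2},z_{w-1}$ that are interior;
- no vertex between two consecutive junctions has a higher level than either of them.

The vertices strictly between two consecutive junctions, if there are any, form a polygonal curve called a *valley*.

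Any set satisfying the first condition can be made admissible by adding $O(\Lambda)$ vertices in each gap. Scan the gap, including its two ends, once from each end, and add every vertex whose level exceeds all levels seen before it in that scan. We call this *refinement*. Its outcome in a gap depends only on the levels in that gap.

**Lemma 10.** *Let $(Y,T,I,\theta,F)$ be a query. Suppose a $\theta$-outline of $Y$ is given, with $r$ admissible junctions and valleys $V_1,V_2,\dots$ in order. In $\tilde O(r|I|)$ time one can form queries $(V_i,T,I,c_2\theta,F_i)$, where $c_2$ is an absolute constant and $|F_i|=O_\theta(|I|)$, with these properties.*

1. *$F_i$ depends only on $T,I,\theta$, on $V_i$, and on the two vertices before and the two vertices after $V_i$. In particular it does not depend on $F$.*
2. *If the original query has an occurrence, then the valley queries have occurrences $(\beta_i,s_i,t_i)$ with $s_1\le s_2\le\cdots$.*
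3. *From answers to the valley queries with error $\Delta$, an answer to the original query with error $O(\Delta+\theta)$ is obtained in $\tilde O((r+1)(|I|+|F|))$ time.*

*Proof.* Let $K$ be the staircase of Lemma 5 for $E=c_1\theta$. Compute $J(v)$ for every junction $v$. For $z_1$ and $z_{w-1}$, include all points of $F$ among the landmarks; this is charged to (3). For the other junctions use only the vertices of $T$. Both edges at each of these other junctions are crooked.

Consider a valley $V=z_{x+1}\cdots z_{y-1}$ between junctions $z_x$ and $z_y$. Then $2\le x<y\le w-2$. Put $\mu=\min(\lambda(z_x),\lambda(z_y))$. The family of $V$ has its angles in $\Phi_\mu$ and is built as follows:

- for each $(\psi,p)\in J(z_x)$, put $\mathrm{next}(p,\omega_{[\psi]_\mu}z_{x+1})$ into $S_{[\psi]_\mu}$;
- for each $(\psi,p)\in J(z_y)$, put $\mathrm{prev}(p,\omega_{[\psi]_\mu}z_{y-1})$ into $S'_{[\psi]_\mu}$.

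Values that are undefined or outside $I$ are skipped. Lemma 7 gives the size bound, and (1) of the present lemma is immediate.

The answer for $V$ is a table of level $\mu$. A junction $v$ gives a table of level $\lambda(v)$, namely $R^\psi=\{(p,p):(\psi,p)\in J(v)\}$. List all these tables in their order along $Z$.

Delete from $S_\beta$ the points farther than $\theta$ from the start of $\omega_\beta Y$, and from $S'_\beta$ those farther than $\theta$ from its end. No occurrence is lost. Now apply Lemma 3 and return the restrictions of $\Pi(\beta)$. This takes the stated time.

For a fixed $\beta$, define the angles $\psi_j$ by
$$\psi_j=[\beta]_{\lambda(z_j)}-\beta\ \ \text{at a junction},\qquad \psi_j=[\beta]_\mu-\beta\ \ \text{in a valley whose table has level }\mu .$$
Admissibility makes this a valid choice in Lemma 6. Let $y_0,\dots,y_w$ be the resulting points.

*Every occurrence is returned.* Let $(\beta,s,t)$ be an occurrence, and take the points $p_j$ of inequality (1). Every pair $(p_{j-1},p_j)$ lies in $K$. By Lemma 8, each junction table contains the corresponding pair $(p_j,p_j)$.

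For a valley as above, apply $\mathrm{next}$ to $p_x$ and $\mathrm{prev}$ to $p_y$. Lemma 5 gives points $q\in S_{[\beta]_\mu}$ and $q'\in S'_{[\beta]_\mu}$ with
$$p_x\le q\le p_{x+1}\le p_{y-1}\le q'\le p_y,\qquad (p_x,q),\ (q',p_y)\in K .$$
The curve $T[p_{x+1},p_{y-1}]$ is within $E$ of $\omega_{[\beta]_\mu}V$. The two added parts stay within $O(E)$ of the ends of that curve. So for suitable $c_2$, the triple $([\beta]_\mu,q,q')$ is an occurrence of the valley query. This proves (2) and shows that $(s,t)\in\Pi(\beta)$.

*Every returned pair is close.* A returned pair $(s,t)$ comes with a subdivision of $T[s,t]$ according to the factors of $\Pi(\beta)$. A piece belonging to a valley is within $\Delta$ of the corresponding part of $\omega_\beta(y_0\cdots y_w)$. A piece belonging to $K$ is $O(\theta)$-straight, and its ends are within $O(\Delta+\theta)$ of the ends of the corresponding edge. Thus $T[s,t]$ is within $O(\Delta+\theta)$ of $\omega_\beta(y_0\cdots y_w)$. By Lemma 6, this curve is within $O(\theta)$ of $\omega_\beta Y$. ∎

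The *$h$-windows* of a curve are the intervals $W_j=[jh,(j+2)h]$, $j\ge0$, intersected with its domain.

**Lemma 11.** *Let $(V,T,I,\theta,F)$ be a query with $|V|\le h$. Let $\hat T$ be the $\theta$-simplification of $T$, and let $\pi(t)$ be $\rho(t)$ rounded down to the net of $\hat T$. Consider the $O(|I|/h+1)$ $h$-windows of $\hat T$ that meet the interval spanned by $\pi(I)$. For each, form the query $(V,\hat T,W_j,6\theta,F^j)$, where $F^j$ consists of the sets $\pi(S_\beta)\cap W_j$ and $\pi(S'_\beta)\cap W_j$. Then $\sum_j|F^j|=O(|F|)$, and:*

1. *an occurrence $(\beta,s,t)$ gives the occurrence $(\beta,\pi(s),\pi(t))$ in the window with $j=\lfloor\pi(s)/h\rfloor$;*
2. *answers to the window queries with error $\Delta$ give an answer to the original query with error $\Delta+5\theta$.*

*Forming the queries and combining the answers take $\tilde O(|F|+|I|/h+1)$ time.*

*Proof.* For all $s\le t$ we have $d(T[s,t],\hat T[\pi(s),\pi(t)])\le5\theta$.

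The subcurve of an occurrence is a concatenation of at most $h$ curves that are $\theta$-straight. By Lemma 4, at most $h$ vertices of $\hat T$ lie strictly between $\rho(s)$ and $\rho(t)$. Hence $\pi(t)\le\lfloor\pi(s)\rfloor+h+1\le(j+2)h$, which proves (1).

For (2), take for each $\beta$ the smallest staircase containing the window answers. All its pairs still have error at most $\Delta$, because the pairs with error at most $\Delta$ form a staircase. Pull it back through $\pi$ using Lemma 2(1). ∎

### 6.2. The recursion

Fix an integer $b\ge2$, and put $L=b^2$ and $k=\lceil N^{1/L}\rceil$. A query has *order* $\ell$ if $|Y|\le k^\ell$ and $I$ is a $k^\ell$-window of $T$. The query of Lemma 9 has order $L$. The triple $(T,\theta,\ell)$ is the *context* of the query.

We describe an algorithm that answers a query of order $\ell$ with error $\alpha_\ell\theta$.

If $\ell\le b$, simplify $Y$, make every interior vertex a junction, and apply Lemma 10. There are no valleys, so $\alpha_\ell=O(1)$.

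If $\ell>b$, define
$$\theta_1=c_2\theta,\qquad\Delta_1=6\alpha_{\ell-1}\theta_1,\qquad\theta_2=\theta_1+\Delta_1,\qquad\theta_3=c_2\theta_2 .$$
Let $T_1$ be the $\theta_1$-simplification of $T$. Let $T_2$ be the $\theta_2$-simplification of $T_1$, and let $T_3$ be the $\theta_3$-simplification of $T$. These curves and the required staircases $K$ are computed once per context.

**Step 1: cut $Y$.** Compute the $\theta$-simplification of $Y$. As initial junctions take the four vertices required at the ends and every interior vertex whose index is divisible by $k^{\ell-1}$. Refine this set. Lemma 10 gives $O(k\Lambda)$ valley queries $(V_i,T,I,\theta_1,F_i)$ with $|V_i|\le k^{\ell-1}$.

**Step 2: find a rotated copy of each valley.** Apply Lemma 11 to the valley queries with $h=k^{\ell-1}$. This gives queries of order $\ell-1$ on $O(k)$ windows of $T_1$. Only some of them are answered.

Start with the first valley and the first window, and answer the corresponding query recursively. If all its staircases are empty, advance to the next window. Otherwise record one returned angle and pair, and advance to the next valley, keeping the window. If the windows run out, return the empty answer to the original query.

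Otherwise, for every $i$, we have an angle $\chi_i$ and a subcurve $C_i$ of $T_1$ with
$$d(\omega_{\chi_i}V_i,C_i)\le\Delta_1 .\tag{2}$$
The curve $C_i$ has $O(k^{\ell-1})$ edges and lies in the image of $I$.

**Step 3: answer the queries for the copies.** For each $i$ consider the query $(C_i,T,I,\theta_2,F_i')$. Here $F_i'$ is $F_i$ with every angle $\beta$ replaced by $\beta-\chi_i$.

As the outline of $C_i$ use the corresponding subcurve of $T_2$. As initial junctions take the four vertices required at the ends and all interior vertices whose index *in $T_2$* is divisible by $k^{\ell-b}$. Refine this set and apply Lemma 10. There are $O(k^{b-1}\Lambda)$ junctions, and each valley $U$ has at most $k^{\ell-b}$ edges.

Answer the query for $U$ by Lemma 11 with $h=k^{\ell-b}$. This takes $O(k^b)$ recursive queries of order $\ell-b$ on windows of $T_3$.

Call $U$ *regular* if the two initial junctions around it both have indices divisible by $k^{\ell-b}$. The edges that determine the levels in such a gap are whole edges of $T_2$. So its refinement does not depend on $C_i$. By Lemma 10(1), the query for $U$ is determined by the context, by $I$, and by the position of $U$ in $T_2$. It depends neither on $Y$ and $F$ nor on the angle $\chi_i$. Its answer is stored when first computed and is reused afterwards.

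All valleys of $C_i$ outside at most two gaps are regular. So only $O(\Lambda)$ of them are irregular.

**Step 4: combine.** Use Lemma 10(3) to obtain the answer for each $C_i$. Shift its angles back by $\chi_i$ and use it as the answer for $V_i$. Apply Lemma 10(3) once more to obtain the answer for $Y$.

**Lemma 12.** *The algorithm is correct with $\alpha_L\le2^{2^{O(b^2)}}$. For the query of Lemma 9, all thresholds that occur are bounded in terms of $b$.*

*Proof.* Use induction on $\ell$. Suppose that the original query has an occurrence. By Lemmas 10(2) and 11(1), the valleys $V_i$ have occurrences in windows $j_1\le j_2\le\cdots$. The answer for $V_i$ in window $j_i$ is nonempty. By induction on $i$, the search in Step 2 never passes $j_i$ while it treats $V_i$. So the windows run out only when the empty answer is correct.

By (2), $d(\omega_\beta V_i,\omega_{\beta-\chi_i}C_i)\le\Delta_1$ for every $\beta$. Hence every occurrence for $V_i$ at threshold $\theta_1$ is an occurrence for $C_i$ at threshold $\theta_2$. An answer for $C_i$ is therefore an answer for $V_i$, with error larger by $\Delta_1$.

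The recursive queries in Step 3 have error $6\alpha_{\ell-b}\theta_3=O(\alpha_{\ell-b}\alpha_{\ell-1}\theta)$. Lemmas 10 and 11 increase this by a constant factor. So we may take $\alpha_\ell=O(\alpha_{\ell-1}\alpha_{\ell-b})$, which gives the stated bound. Each recursive call multiplies the threshold by $O(\alpha_L)$, and the depth is at most $L$. ∎

**Lemma 13.** *The query of Lemma 9 is answered in $\tilde O(N^{1+4/b})$ time.*

*Proof.* Constants in this proof may depend on $b$. Each context gives rise to at most two others, $(T_1,6\theta_1,\ell-1)$ and $(T_3,6\theta_3,\ell-b)$. So there are at most $2^{L+1}$ contexts. Each has $|T|\le2n$ and takes $\tilde O(N)$ time to prepare.

For the moment, treat the answers for regular valleys as free. We show that a query of order $\ell$ costs at most $\tau_\ell+\tilde O(k^b|F|)$, where $\tau_\ell$ does not depend on $F$. This form is possible because $F$ is used only in the final application of Lemma 10 and is not passed to recursive calls.

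For $\ell\le b$, Lemma 10 gives $\tau_\ell=\tilde O(k^{\ell+b})$. For $\ell>b$ the costs are as follows.

- Step 1 and the final combination cost $\tilde O(k^{\ell+1}+k|F|)$.
- Every call in Step 2 advances either the valley or the window, so there are $\tilde O(k)$ calls. Each has a family of size $O(k^\ell)$ and costs $\tau_{\ell-1}+\tilde O(k^{\ell+b})$.
- The applications of Lemma 10 to the $\tilde O(k)$ copies cost $\tilde O(k^{\ell+b})$ in total.
- There are $\tilde O(k)$ irregular valleys. The window families of each have total size $O(k^\ell)$, so each costs
$$O(k^b)\,\tau_{\ell-b}+\tilde O(k^{\ell+b}).\tag{3}$$

Thus
$$\tau_\ell=\tilde O\big(k\,\tau_{\ell-1}+k^{b+1}\tau_{\ell-b}+k^{\ell+b+1}\big).$$
Induction over the constant number of orders gives
$$\tau_\ell=\tilde O\big(k^{\ell+b+1+\lfloor\ell/b\rfloor}\big)=\tilde O(k^{\ell+2b+1})\qquad(\ell\le b^2).$$

It remains to pay once for each stored answer. A context of order $\ell$ has $O(k^{L-\ell})$ windows $I$. The image of one window in $T_2$ has $O(k^\ell)$ edges, so it contains $\tilde O(k^b)$ regular valleys. The cost of each is given by (3) and is $\tilde O(k^{\ell+2b+1})$. Stored answers needed during that computation are paid for in their own contexts.

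The total is $\tilde O(k^{L+3b+1})$. Since $k\le2N^{1/L}$ and $L=b^2$, this is $\tilde O(N^{1+4/b})$. ∎

## 7. The result

**Theorem.** *For every $\gamma>0$ there are constants $\alpha,\kappa$ and a deterministic algorithm with the following property. The input is a number $\varepsilon>0$ and two planar polygonal curves $P,Q$, both closed or both open, with $m$ and $n$ edges and with diameters summing to $D$. In time*
$$O\big((m+n)^{1+\gamma}\log^\kappa(2+D/\varepsilon)\big)$$
*the algorithm either returns a rigid motion $g$ with $\delta(gP,Q)\le\alpha\varepsilon$, or correctly reports that $\delta(gP,Q)>\varepsilon$ for every rigid motion $g$.*

*Proof.* Take $b=\max(2,\lceil5/\gamma\rceil)$. Lemma 9 reduces the problem to one query of order $L$. By Lemma 12, the algorithm of Section 6.2 answers it with error bounded in terms of $\gamma$. By Lemma 13 this takes $\tilde O(N^{1+4\gamma/5})$ time. The powers of $\log N$ are absorbed in $N^{\gamma/5}$. ∎

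**Corollary.** *If the coordinates are integers of absolute value at most $U\ge2$, then $\delta^*(P,Q)$ can be approximated within a factor $2\alpha$ in $O((m+n)^{1+\gamma}\log^{\kappa+1}U)$ time.*

*Proof.* We first show that $\delta^*$ is either $0$ or at least $cU^{-3}$, for an absolute constant $c>0$. Remove repeated vertices and vertices at which the direction does not change. Every remaining edge has length at least $1$, and every interior vertex has $|e-e'|\ge1/(8U^2)$.

Suppose $0<\delta^*<cU^{-3}$, and fix an optimal motion $g$ and an optimal matching. Put $x=40U^2\delta^*$, which is less than $1/4$ for small $c$. The part of $gP$ within arc length $x$ of an interior vertex has bend greater than $4\delta^*$, so it is not $\delta^*$-straight. The part of $Q$ matched to it therefore has a vertex in its interior. This gives an order-preserving injection from the interior vertices of $gP$ to those of $Q$. By symmetry it is a bijection.

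Corresponding vertices, including the ends of open curves, are at distance $O(U^2\delta^*)$. So corresponding squared distances and doubled signed triangle areas differ by $O(U^3\delta^*)<1$. They are integers and hence equal. The curves are then congruent by a rigid motion, contrary to $\delta^*>0$.

Now run the algorithm for the $O(\log U)$ powers of two from one below $cU^{-3}/\alpha$ to one above $6U$. The largest is accepted. Let $\varepsilon$ be the smallest accepted value. If it is the smallest value tested, then $\delta^*=0$. Otherwise $\varepsilon/2<\delta^*\le\alpha\varepsilon$. ∎

Reflections and reversal of direction are handled by repeating the algorithm. Scaling of $P$ can be allowed as well. First scale $P$ so that its greatest distance from its Steiner point equals that of $Q$. Compared with a similarity of cost $\varepsilon$, this moves each point by at most $3\varepsilon$, so the theorem applies with a larger constant.
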